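\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\rmk}{\noindent{\bf Remark.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lon}{\longrightarrow}

\begin{document}

\title{\bf Poincar\'e duality and unimodularity in Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Xu, contraction with an invariant volume form identifies the Poisson cohomology of a Poisson manifold with its Poisson homology. We extend this theorem to invariant forms with transverse zeros, for which we give a necessary and sufficient condition, and we settle the converse. The converse holds for orientable Poisson manifolds of rank at most two and for several other classes. It is false in general: duality holds for certain non-unimodular Poisson manifolds in every dimension $n\geq 5$, and these can be chosen orientable when $n\geq 8$. We also exhibit a Poisson torus whose cohomology is not a BV-algebra.
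\end{abstract}

\section{Introduction}

A Poisson manifold $(P,\pi)$ of dimension $n$ carries two natural complexes. Multivector fields compute the Poisson cohomology $H^*_\pi(P)$ of Lichnerowicz \cite{Li}, and differential forms compute the Poisson homology $H_*(P,\pi)$ of Koszul \cite{Ko} and Brylinski \cite{Br}. Contraction makes the homology a graded module over the cohomology.

We begin with the relevant definitions. All manifolds are connected, Hausdorff and second countable. A form or a density is {\em invariant} if all hamiltonian flows preserve it. The manifold $P$ is {\em unimodular} if it has an invariant positive density, that is, if its modular class vanishes \cite{We}.

\begin{defi}
A Poisson manifold $P$ satisfies {\em Poincar\'e duality} if there is an isomorphism $H^{*}_\pi(P)\cong H_{n-*}(P,\pi)$ of graded $H^*_\pi(P)$-modules.
\end{defi}

This is Lambre's notion of a calculus with duality \cite{La}. The module structure is essential here, since the spaces involved often have the dimension of the continuum, and a mere linear isomorphism then says very little.

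Xu \cite{Xu} proved that every orientable unimodular Poisson manifold satisfies Poincar\'e duality. For an arbitrary Poisson manifold, a duality survives once the coefficients are twisted by the canonical bundle. This is due to Evens, Lu and Weinstein \cite{ELW} and to Huebschmann \cite{Hu}, and algebraic versions were obtained in \cite{LR} \cite{LWW1} \cite{LWZ} \cite{LWW2}. Accordingly, the modular class is usually described as the obstruction to the untwisted duality (see for instance the introduction of \cite{CLYZ}). It certainly obstructs an isomorphism of the two complexes given by a volume form. The question addressed in this paper is whether it obstructs an isomorphism in homology:

\begin{quote}
Which Poisson manifolds satisfy Poincar\'e duality? In particular, must they be unimodular?
\end{quote}

A duality is always given by contraction with an invariant $n$-form, but this form may have zeros. When it vanishes transversally along a hypersurface $Z$, we show that it gives a duality iff a natural map from the Poisson homology of $Z$ to its homology twisted by the conormal bundle is bijective (Theorem \ref{thm:crit}). Xu's theorem is the case $Z=\emptyset$. The condition can be met by non-unimodular manifolds (Theorems \ref{thm:five} and \ref{thm:eight}), so the answer to the second question is no. For many classes of Poisson manifolds, on the other hand, Xu's theorem becomes an equivalence (Theorem \ref{thm:conv}). The following table summarizes the situation.

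\bigskip

\begin{center}
\begin{tabular}{lc}
Class of Poisson manifolds & Duality $\Rightarrow$ unimodular \\ \hline\hline
orientable, of rank $\leq 2$ (e.g.\ of dimension $\leq 3$) & yes\\
orientable, real analytic, of dimension $4$ & yes\\
symplectic on a dense set & yes\\
homogeneous polynomial structures on $\R^n$ & yes\\
a compact leaf in the closure of every leaf & yes\\ \hline
regular of rank $4$, of any given dimension $\geq 5$ & no\\
orientable, regular of rank $6$, of any given dimension $\geq 8$ & no
\end{tabular}
\end{center}

\bigskip

Section 2 contains the criterion, Section 3 the positive half of the table, and Section 4 the negative half. Section 5 concerns BV-structures on Poisson cohomology. These were constructed by Luo, Wang and Wu \cite{LWW2} for pseudo-unimodular structures, and by Chen, Liu, Yu and Zeng \cite{CLYZ} when the modular vector field is diagonalizable. We obtain an example which is not pseudo-unimodular, and we show that a BV-structure need not exist in general.

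Our counterexamples are not compact. We have only partial results on the converse for compact manifolds; this and another remaining case are stated in Section 6.

\section{Fundamental forms}

In this section, we fix our conventions and prove the extension of Xu's theorem.

Contraction with multivector fields is normalized by $i_{U\wedge V}=i_Ui_V$. The Koszul--Brylinski operator is $\partial=i_\pi d-d\,i_\pi$. The Lichnerowicz differential $d_\pi=\pm[\pi,\cdot]$ is taken with the sign for which
\begin{equation}\label{eq:cartan}
i_{d_\pi U}=\partial\, i_U-(-1)^{|U|}i_U\,\partial .
\end{equation}
We write $X_g=d_\pi g$ and $\{g,h\}=X_gh=i_\pi(dg\wedge dh)$, so that $\partial(g\,dh)=\{g,h\}$. The bundle map $\pi^\#$ with $\pi^\#dg=X_g$ extends multiplicatively to all forms, and
\begin{equation}\label{eq:sharp}
d_\pi\circ\pi^\#=\pi^\#\circ d .
\end{equation}

For an $n$-form $\Theta$ one has $L_{X_g}\Theta=-dg\wedge\partial\Theta$. Hence $H_n(P,\pi)$ is the space of invariant $n$-forms. If $\mu$ is a volume form, the equation $\partial\mu=i_\nu\mu$ defines a $d_\pi$-closed vector field $\nu$, which is the modular vector field up to sign. Equation (\ref{eq:cartan}) gives the formula of \cite{Xu}:
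\begin{equation}\label{eq:twist}
\partial(i_U\mu)=i_{d_\pi U+\nu\wedge U}\,\mu .
\end{equation}
In particular, $f\mu$ is invariant iff $X_f=-f\nu$, and replacing $\mu$ by $e^g\mu$ replaces $\nu$ by $\nu+X_g$.

For an invariant $n$-form $\Theta$, Equation (\ref{eq:cartan}) shows that $U\mapsto i_U\Theta$ is a map of complexes.

\begin{defi}
An invariant $n$-form $\Theta$ is {\em fundamental} if the map $U\mapsto i_U\Theta$ induces an isomorphism $H^k_\pi(P)\to H_{n-k}(P,\pi)$ for every $k$.
\end{defi}

A module map out of $H^*_\pi(P)$ is determined by the image of $1$. Therefore $P$ satisfies Poincar\'e duality iff it has a fundamental form. Such a form is not identically zero, because $1\neq 0$ in $H^0_\pi(P)$.

Now let $\Theta$ be an invariant $n$-form which is transverse to the zero section of $\wedge^nT^*P$. Its zero locus $Z$ is a closed hypersurface, possibly empty or disconnected. Hamiltonian flows preserve $Z$, so $Z$ is a Poisson submanifold. Let $N^*$ be its conormal bundle, and put
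$$C_k=\Gamma(\wedge^kT^*P|_Z).$$
By Hadamard's lemma, $U\mapsto i_U\Theta$ is a bijection onto the space of forms vanishing at every point of $Z$. These forms thus constitute a subcomplex, the operator $\partial$ descends to $C_*$, and we have an exact sequence of complexes
\begin{equation}\label{eq:ses1}
0\lon\Gamma(\wedge^{n-*}TP)\lon\Omega^*(P)\lon C_*\lon 0 .
\end{equation}
Since $\pi$ is tangent to $Z$, pulling back to $Z$ commutes with $\partial$. This gives a second exact sequence of complexes
\begin{equation}\label{eq:ses2}
0\lon\Gamma(N^*\otimes\wedge^{*-1}T^*Z)\lon C_*\lon\Omega^*(Z)\lon 0 .
\end{equation}
We denote by $H_j(Z,N^*)$ the homology of the first term at $\Gamma(N^*\otimes\wedge^jT^*Z)$. It is the Poisson homology of $Z$ twisted by the conormal bundle. The connecting homomorphism of (\ref{eq:ses2}) is then a map
$$\delta:H_k(Z,\pi)\lon H_{k-2}(Z,N^*).$$

\begin{thm}\label{thm:crit}
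Let $\Theta$ be an invariant $n$-form vanishing transversally along $Z$. The following are equivalent:

(i) $\Theta$ is fundamental;

(ii) the complex $C_*$ is acyclic;

(iii) $\delta:H_k(Z,\pi)\to H_{k-2}(Z,N^*)$ is bijective for every $k\in\Z$.
\end{thm}
\pf The long exact sequence of (\ref{eq:ses1}) shows that (i) is equivalent to (ii), and that of (\ref{eq:ses2}) shows that (ii) is equivalent to (iii). \qed

The substance of this extension is that the condition can hold with $Z\neq\emptyset$. Before showing this, we look at the constraints on the zeros of a fundamental form.

\section{Duality implies unimodularity in special cases}

By a {\em trace} on $P$ we mean a nonzero compactly supported Radon measure $\tau$ such that $\tau(\{g,h\})=0$ for all $g,h\in C^\infty(P)$. The Liouville measure of a compact leaf is a trace. So is the Dirac measure at a zero of $\pi$.

\begin{lem}\label{lem:trace}
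No trace is supported in the zero set of a fundamental form.
\end{lem}
\pf Let $\Theta$ be fundamental and let $\tau$ be a trace supported in its zero set. Every function $g$ is a $0$-cycle, so $g=i_U\Theta+\partial\beta$ for some $n$-vector field $U$ and some $1$-form $\beta$. The first term vanishes on the support of $\tau$. Near that support, $\beta$ is a finite sum $\sum a_j\,db_j$, and so $\partial\beta=\sum\{a_j,b_j\}$. Hence $\tau(g)=0$ for all $g$, which is absurd. \qed

Noncompact leaves need a different argument.

\begin{pro}\label{pro:rank2}
If $P$ is orientable and $\pi\wedge\pi=0$, then a fundamental form has no zeros.
\end{pro}
\pf Choose a volume form $\mu$ and write the fundamental form as $\Theta=f\mu$. At each point $\pi=u\wedge v$ for some tangent vectors $u,v$. It follows that
\begin{equation}\label{eq:rank2}
\pi^\#(i_\pi\kappa)=0\ \ \mbox{for $3$-forms $\kappa$},\qquad
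\pi^\#\kappa=\pm(i_\pi\kappa)\,\pi\ \ \mbox{for $2$-forms $\kappa$}.
\end{equation}

First we show that $\nu$ is locally hamiltonian. Where $f\neq0$, we have $\nu=-X_{\log|f|}$. Near a zero of $f$, the tensor $\pi$ does not vanish, by Lemma \ref{lem:trace}. It therefore has constant rank two, and Darboux coordinates provide a local invariant volume form. Thus there is a locally finite open cover $\{U_j\}$ with $\nu=X_{h_j}$ on $U_j$. For a subordinate partition of unity $\{\rho_j\}$, put $\beta=\sum\rho_j\,dh_j$. Then
$$\pi^\#\beta=\nu,\qquad \partial\beta=\sum_j\{\rho_j,h_j\}=-\nu\Big(\sum_j\rho_j\Big)=0 .$$

Since $\Theta$ is fundamental, $\beta=i_Y\Theta+\partial\kappa$, where $Y$ is a $d_\pi$-closed $(n-1)$-vector field and $\kappa$ is a $2$-form. Applying $\pi^\#$ and using (\ref{eq:rank2}), we get
$$\nu=\pi^\#(i_Y\Theta)-X_g,\qquad g=i_\pi\kappa .$$
We replace $\mu$ by $e^g\mu$, and keep the letters $\mu$, $f$, $\nu$ for the new data. Then $\nu=\pi^\#(i_Y\Theta)$. In other words,
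$$\nu=f\eta,\qquad\mbox{where }\ \eta=\pi^\#\theta\ \mbox{ and }\ \theta=i_Y\mu .$$

Next we show that $\eta$ is a cocycle. By (\ref{eq:twist}),
$$i_\pi d\theta=\partial\theta=i_\nu\theta=f\,\theta(\pi^\#\theta)=0 .$$
Hence $d_\pi\eta=\pi^\#d\theta=0$, by (\ref{eq:sharp}) and (\ref{eq:rank2}).

Finally, $i_\eta\Theta=i_\nu\mu=\partial\mu$ is a boundary. By injectivity of the duality map, $\eta=X_h$ for some function $h$. Then $\partial(h\Theta)=i_{X_h}\Theta=\partial\mu$, so $\mu-h\Theta$ is an $n$-cycle. By surjectivity, $\mu-h\Theta=c\,\Theta$ for some function $c$. Thus $(h+c)f=1$. \qed

When $P$ is compact and oriented, Stokes' theorem gives $\int\partial\kappa\wedge\beta=\pm\int(\partial\beta)\,\kappa$ for an $n$-form $\kappa$ and a $1$-form $\beta$. Integration therefore defines a pairing
\begin{equation}\label{eq:pair}
H_{n-1}(P,\pi)\times H_1(P,\pi)\lon\R,\qquad(\alpha,\beta)\mapsto\int_P\alpha\wedge\beta ,
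\end{equation}
of the kind studied in \cite{ELW}. We can now collect the cases in which Xu's theorem is an equivalence.

\begin{thm}\label{thm:conv}
Assume that one of the following holds:

(i) $P$ is orientable and $\pi$ has rank at most two everywhere;

(ii) $\pi$ is nondegenerate on a dense set;

(iii) $P$ is orientable of dimension four, and $\pi$ is real analytic;

(iv) the closure of every leaf contains the support of a trace (for instance, it contains a compact leaf);

(v) $P=\R^n$, and the coefficients of $\pi$ are homogeneous polynomials of the same degree $k\geq1$;

(vi) $P$ is compact and oriented, and the pairing (\ref{eq:pair}) is nondegenerate in its first argument.

\noindent Then $P$ satisfies Poincar\'e duality iff it is orientable and unimodular.
\end{thm}
\pf One implication is Xu's theorem. For the other, let $\Theta$ be a fundamental form. Case (i) is Proposition \ref{pro:rank2}.

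In case (ii), let $n=2m$. The function $c=i_{\pi^m}\Theta$ is a Casimir, so $dc=0$ on a dense set, and $c$ is constant. If $c=0$, then $\Theta$ vanishes on a dense set, which is impossible. Hence $c\neq0$, and $\Theta$ has no zeros.

In case (iii), either $\pi\wedge\pi$ vanishes identically or it is nonzero on a dense set. So (i) or (ii) applies.

In case (iv), the zero set of $\Theta$ is a closed union of leaves. It is empty by Lemma \ref{lem:trace}.

In case (v), let $\mu$ be the standard volume form and $\Theta=f\mu$. Lemma \ref{lem:trace} gives $f(0)\neq0$. Hence $\nu=-X_f/f$ vanishes to order at least $k$ at the origin. Since $\nu$ is homogeneous of degree $k-1$, it is zero.

In case (vi), write $\Theta=f\mu$ and put $\phi_\epsilon(s)=-\frac12 s\log(s^2+\epsilon)$ for $\epsilon>0$. From (\ref{eq:twist}) and $X_f=-f\nu$ we obtain
$$\partial(\phi_\epsilon(f)\mu)=\big(\phi_\epsilon(f)-f\phi_\epsilon'(f)\big)\,i_\nu\mu=\frac{f^3}{f^2+\epsilon}\,i_\nu\mu .$$
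These boundaries converge uniformly to $i_\nu\Theta$ as $\epsilon\to0$. So the cycle $i_\nu\Theta$ pairs to zero with every $1$-cycle, and by hypothesis it is a boundary. Since $\Theta$ is fundamental, $\nu$ is hamiltonian. \qed

\rmk Case (v) shows that the dual of a Lie algebra satisfies Poincar\'e duality iff the Lie algebra is unimodular. Case (iv) includes compact regular Poisson manifolds whose leaves have subexponential growth. Indeed, by a theorem of Plante \cite{Pl}, the closure of such a leaf supports a holonomy invariant transverse measure, and its product with the leafwise Liouville form is a trace.

\section{Duality without unimodularity}

In this section, we construct Poisson manifolds to which Theorem \ref{thm:crit} applies with $Z\neq\emptyset$. We use families of symplectic manifolds whose symplectic class varies. The effect of this variation on Poisson cohomology is well known \cite{VK} \cite{Xu2}. Here it will cancel the classes of $C_*$ which are invariant under the holonomy, and the holonomy will remove the others.

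Let $G$ be $\Z$ or $\Z/2$, with generator $\gamma$, and let $\lambda$ be a nonzero real number, equal to $-1$ if $G=\Z/2$. Suppose that we are given the following data.

\begin{itemize}
\item[(A)] A symplectic manifold $(M,\omega)$ of dimension $2r$ with a free, properly discontinuous, symplectic action of $G$, and a closed $2$-form $\sigma$ on $M$ such that $\gamma^*\sigma=\lambda\sigma$ and $\{1,[\sigma]\}$ is a basis of $H^*_{dR}(M)$.
\item[(B)] A Poisson manifold $(F,\pi_F)$ with an action of $G$ by Poisson diffeomorphisms and an invariant volume form $\mu_F$, such that $\gamma^*\mu_F=\lambda^2\mu_F$ and the operators $\lambda\gamma^*-1$ and $\lambda^{-1}\gamma^*-1$ are bijective on $\Omega^*(F)$.
\end{itemize}

Let $G$ act on a line with coordinate $t$ by $\gamma^*t=\lambda^{-1}t$, and put $\omega_t=\omega+t\sigma$. Consider the open subset of $M\times F\times\R$ where $\omega_t$ is nondegenerate on $TM$, and let $\tilde P$ be its component containing $\{t=0\}$. We give $\tilde P$ the Poisson tensor $\pi=\pi_t+\pi_F$, where $\pi_t$ is the Poisson tensor of $\omega_t$. It is preserved by $G$, so
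$$P=\tilde P/G$$
is a Poisson manifold. By Liouville's theorem, the volume form
$$\mu=dt\wedge\omega_t^r\wedge\mu_F$$
on $\tilde P$ is invariant under hamiltonian flows, and it satisfies $\gamma^*\mu=\lambda\mu$. Since $t$ is a Casimir, $\Theta=t\mu$ descends to an invariant form on $P$. It vanishes transversally along $Z=(M\times F)/G$.

\begin{pro}\label{pro:main}
The form $\Theta$ is fundamental.
\end{pro}

The proof uses a standard lemma.

\begin{lem}\label{lem:onto}
Let $\gamma$ generate a free, properly discontinuous action of $\Z$ on a manifold, lifted to a vector bundle. For every $c\neq0$, the operator $\gamma^*-c$ is surjective on smooth sections.
\end{lem}
\pf The covering is classified by a smooth map to $\R/\Z$, so there is a smooth function $w$ with $\gamma^*w=w+1$. Write a section as $s=s_++s_-$, with $s_+$ supported in $\{w\geq0\}$ and $s_-$ in $\{w\leq1\}$. With $T=c^{-1}\gamma^*$, the sum
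$$s'=\sum_{j\geq1}T^{-j}s_+-\sum_{j\geq0}T^js_-$$
is locally finite, and $(T-1)s'=s$. \qed

\noindent{\bf Proof of Proposition \ref{pro:main}.} By Theorem \ref{thm:crit}, we must show that $C_*$ is acyclic. It is the $G$-invariant part of
$$\tilde C=\Omega^*(M\times F)\ \oplus\ dt\wedge\Omega^*(M\times F).$$
Split the exterior derivative on $\tilde P$ as $d=d_M+d_F+dt\wedge L_{\partial/\partial t}$. Then $i_{\pi_t}$ commutes with $d_F$, and $i_{\pi_F}$ commutes with $d_M$ and with $dt\wedge L_{\partial/\partial t}$. Setting $t=0$, we find that the differential of $\tilde C$ is
$$\partial=\partial_M+\partial_F-dt\wedge i_{\dot\pi},$$
where
$$\partial_M=[i_{\pi_0},d_M],\qquad\partial_F=[i_{\pi_F},d_F],\qquad
\dot\pi=\frac{d\pi_t}{dt}\Big|_{t=0}=\pm\pi_0^\#\sigma .$$
The term $\partial_F$ lowers the form degree along $F$ by one, and the other two terms preserve it. This degree defines a finite $G$-stable filtration. It is therefore enough to prove that $C_*$ is acyclic for the associated graded differential
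$$\partial'=\partial_M-dt\wedge i_{\dot\pi}.$$

Consider the map
$$\Phi:\Omega^k(M)\lon\Omega^{2r-k}(M),\qquad\Phi(\alpha)=i_{\pi_0^\#\alpha}\,\omega^r ,$$
which is essentially the symplectic star operator of \cite{Br}. It comes from a $G$-equivariant bundle isomorphism, and it preserves the parity of the degree. By (\ref{eq:cartan}) and (\ref{eq:sharp}),
$$\partial_M\Phi(\alpha)=\Phi(d_M\alpha),\qquad i_{\dot\pi}\Phi(\alpha)=\pm\Phi(\sigma\wedge\alpha),$$
with a sign independent of $\alpha$. Put $E=\Omega^*(F)$, and regard forms on $M\times F$ as $E$-valued forms on $M$. Then $\Phi$ identifies $(\tilde C,\partial')$, equivariantly, with
$$\big(\,\Omega^*(M;E)\oplus dt\wedge\Omega^*(M;E),\ \ d_M\pm dt\wedge\sigma\wedge\,\big).$$

The Poincar\'e lemma and partitions of unity are available with smooth parameters in $F$. Hence the cohomology of $(\Omega^*(M;E),d_M)$ is ${\rm Hom}(H_*(M;\R),E)$, which by (A) is $E\oplus[\sigma]E$. Multiplication by $[\sigma]$ maps the first summand isomorphically onto the second and annihilates the second. We obtain a $G$-equivariant exact sequence
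$$0\lon dt\wedge E\lon H(\tilde C,\partial')\lon[\sigma]E\lon0 .$$
On the two outer terms, $\gamma^*$ acts as $\lambda^{-1}\gamma^*|_E$ and $\lambda\gamma^*|_E$ respectively. By (B), the operator $\gamma^*-1$ is bijective on both, and hence on $H(\tilde C,\partial')$.

If $G=\Z/2$, averaging gives $H(C,\partial')=H(\tilde C,\partial')^G=0$. If $G=\Z$, Lemma \ref{lem:onto} gives an exact sequence of complexes
$$0\lon C\lon\tilde C\stackrel{\gamma^*-1}{\lon}\tilde C\lon0 ,$$
and its long exact sequence shows that $H(C,\partial')=0$. \qed

Our first application uses $G=\Z/2$.

\begin{thm}\label{thm:five}
For every $n\geq5$, there is a regular Poisson manifold of dimension $n$ and rank four which satisfies Poincar\'e duality and is neither orientable nor unimodular.
\end{thm}
\pf Let $M=T^*S^2$, with $\omega$ the differential of the Liouville form. Let $\gamma$ be the cotangent lift of the antipodal map, and $\sigma$ the pullback of the round area form. Then (A) holds with $\lambda=-1$. Let $F=\R^{n-5}$, with the zero Poisson structure and the trivial action. Then (B) holds, both operators being $-2$. The form $\omega_t$ is nondegenerate for all $t$, so $\Theta$ is a fundamental form on
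$$P_0=(T^*S^2\times F\times\R)/G .$$
This manifold is not orientable, because $\gamma^*\mu=-\mu$. It is unimodular, however, and we now enlarge it without changing the zero locus of $\Theta$.

Let $V\subset S^2$ be a coordinate disc, $q$ one of its coordinate functions, and $\theta$ a $1$-form on $V$ with $d\theta=\sigma$. Let
$$B=T^*V\times F\times(-1,1),$$
with points $(\xi,y,u)$, and with the Poisson structure of $\omega$ on each copy of $T^*V$. On $B_+=\{u>0\}$, define
$$j:B_+\lon P_0,\qquad j(\xi,y,u)=\big[\,\xi-\sqrt u\,\theta+u^{-1}dq,\ y,\ \sqrt u\,\big].$$
This is an open embedding. Translation of the fibres by a $1$-form $\kappa$ pulls $\omega$ back to $\omega+d\kappa$. Hence $j$ pulls $\omega_{\sqrt u}$ back to $\omega$ on each leaf, and $j$ is a Poisson map.

If a sequence in $B_+$ converges to a point of $B$ with $u=0$, its image leaves every compact subset of $P_0$, because of the term $u^{-1}dq$. So the graph of $j$ is closed in $B\times P_0$, and $P=P_0\cup_jB$ is a Hausdorff manifold. It is Poisson, regular of rank four, and not orientable.

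We have $j^*\Theta=\frac12\,du\wedge\omega^2\wedge\mu_F$. Thus $\Theta$ extends to an invariant form on $P$ with no zeros in $B$. The complex $C_*$ is the same for $P$ as for $P_0$, so the extension is fundamental by Theorem \ref{thm:crit}.

Suppose that $P$ has an invariant positive density. Its pullback to $T^*S^2\times F\times\R$ is $h|\mu|$ for a positive Casimir $h=h(y,t)$. On $B_+$ the density is then
$$\frac{h(y,\sqrt u)}{2\sqrt u}\,|du\wedge\omega^2\wedge\mu_F| ,$$
which is unbounded as $u\to0$. This is a contradiction. \qed

For orientable examples we need $\lambda>0$. We take $G=\Z$ and $\lambda=1/2$, and produce the data (A) and (B) in turn.

\begin{lem}\label{lem:A}
Data (A) exist with $G=\Z$, $\lambda=1/2$ and $\dim M=6$.
\end{lem}
\pf Let $K$ be the mapping torus of a cellular map $S^2\to S^2$ of degree two. It is a finite complex of dimension three. By a theorem of Stallings (see \cite{DR}), every finite $k$-dimensional complex is homotopy equivalent to a compact polyhedron in $\R^{2k}$. An open regular neighbourhood of such a polyhedron gives an open set $S\subset\R^6$ homotopy equivalent to $K$. Let $M$ be the infinite cyclic cover of $S$ corresponding to the projection $K\to S^1$, and let $\omega$ be the pullback of the standard symplectic form.

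The corresponding cover of $K$ is a doubly infinite chain of mapping cylinders. Its real homology is the direct limit of copies of $H_*(S^2;\R)$ under maps of degree two. Hence $M$ has the real cohomology of $S^2$, and one of the two generators $\gamma$ of the deck group acts on $H^2_{dR}(M)$ by $1/2$.

Let $\sigma_0$ represent a nonzero class in $H^2_{dR}(M)$, so that $(\gamma^*-\frac12)\sigma_0=d\kappa$. By Lemma \ref{lem:onto}, $\kappa=(\gamma^*-\frac12)\kappa'$ for some $1$-form $\kappa'$. Then $\sigma=\sigma_0-d\kappa'$ has the required properties. \qed

The Poisson structure in the next lemma is the usual unimodular extension of a Poisson manifold by its modular vector field (compare \cite{We}).

\begin{lem}\label{lem:B}
Let $(Q,\pi_Q)$ be a Poisson manifold with a volume form $\mu_Q$, and let $\partial\mu_Q=i_\nu\mu_Q$. Then
$$F=Q\times\R,\quad\pi_F=\pi_Q+x\frac{\partial}{\partial x}\wedge\nu,\quad\mu_F=dx\wedge\mu_Q,\quad\gamma(q,x)=(q,x/4)$$
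are data (B) for $G=\Z$ and $\lambda=1/2$.
\end{lem}
\pf Since $\nu$ preserves $\pi_Q$, the tensor $\pi_F$ is Poisson. It is preserved by $\gamma$, and $\gamma^*\mu_F=\frac14\mu_F$. The form $i_\nu\mu_Q=-d\,i_{\pi_Q}\mu_Q$ is closed, and so
$$-d\,i_{\pi_F}\mu_F=-d\big(dx\wedge i_{\pi_Q}\mu_Q-x\,i_\nu\mu_Q\big)=-dx\wedge i_\nu\mu_Q+dx\wedge i_\nu\mu_Q=0 .$$
Thus $\mu_F$ is invariant.

Write a form on $F$ as $b'(x)+dx\wedge b''(x)$, where $b'$ and $b''$ are smooth families of forms on $Q$. Put $(Rb)(x)=b(x/4)$. Then $\gamma^*$ acts as $R$ on $b'$ and as $\frac14R$ on $b''$. We must therefore show that $1-aR$ is bijective on such families for $a=\frac18,\frac12,2$.

For $0<a<1$, the series $\sum_{j\geq0}a^jR^jb$ converges with all derivatives on compact sets, and it defines an inverse. For $a=2$, write $b=b(0)+xb_1$ with $b_1$ smooth. Then
$$(1-2R)b=-b(0)+x\,(1-{\textstyle\frac12}R)\,b_1 ,$$
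and we are reduced to the case $a=\frac12$. \qed

\begin{thm}\label{thm:eight}
For every orientable Poisson manifold $Q$, there is an orientable, non-unimodular Poisson manifold $P$ of dimension $\dim Q+8$ which satisfies Poincar\'e duality and contains $S\times Q$ as a closed Poisson submanifold, where $S$ is an open subset of the symplectic space $\R^6$.

In particular, orientable, non-unimodular, regular Poisson manifolds of rank six satisfying Poincar\'e duality exist in every dimension $n\geq8$.
\end{thm}
\pf Apply Proposition \ref{pro:main} to the data of Lemmas \ref{lem:A} and \ref{lem:B}. The resulting manifold $P$ satisfies Poincar\'e duality. It is orientable because $\gamma^*\mu=\frac12\mu$, and the locus $x=t=0$ is the Poisson submanifold $S\times Q$.

An invariant positive density on $P$ would pull back to $h|\mu|$, where $h$ is a positive Casimir on $\tilde P$ with $\gamma^*h=2h$. For $q\in Q$, the set $M\times\{(q,0)\}\times\{0\}$ is stable under $\gamma$ and lies in a single leaf. So $h$ is constant on it, and $h=2h$ there. This is a contradiction.

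For the last assertion, take $Q=\R^{n-8}$ with the zero Poisson structure. \qed

\section{Generating operators on Poisson cohomology}

Recall that an operator $D$ of degree $-1$ generates the bracket of a Gerstenhaber algebra if
\begin{equation}\label{eq:gen}
[a,b]=(-1)^{|a|}\big(D(a\wedge b)-Da\wedge b-(-1)^{|a|}a\wedge Db\big),
\end{equation}
and that the algebra is a BV-algebra if it has such an operator of square zero. By \cite{Xu}, the Gerstenhaber algebra of any Lie algebroid is a BV-algebra. We ask whether the same is true of $H^*_\pi(P)$.

The de Rham differential acts on $H_*(P,\pi)$, and a fundamental form transports it to $H^*_\pi(P)$. By a theorem of Lambre \cite{La} (see also \cite[Section 3]{CLYZ}), the resulting operator of square zero generates the Schouten bracket, up to an overall sign. Hence all the manifolds of Section 4 have a BV-algebra as their Poisson cohomology.

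For the manifolds of Theorem \ref{thm:five}, this does not follow from pseudo-unimodularity \cite{LWW2}, which requires the modular vector field to be the image under $\pi^\#$ of a closed $1$-form. Indeed, $P_0$ is homotopy equivalent to $\R P^2$, while $B$ and $B_+$ are contractible. So $H^1_{dR}(P)=0$, although the modular class is nonzero.

Without some hypothesis, even a generating operator may fail to exist.

\begin{pro}
Let $P$ be the two-dimensional torus with
$$\pi=\sin x\,\sin y\ \frac{\partial}{\partial x}\wedge\frac{\partial}{\partial y}.$$
No linear operator on $H^*_\pi(P)$ generates the Schouten bracket.
\end{pro}
\pf The fields $X=\sin x\,\frac{\partial}{\partial x}$ and $\Lambda=\frac{\partial}{\partial x}\wedge\frac{\partial}{\partial y}$ are cocycles, with $X\wedge\Lambda=0$ and $[X,\Lambda]=-\cos x\,\Lambda$. Suppose that $D$ satisfies (\ref{eq:gen}). Then $D[X]$ is a Casimir, hence a constant $c$, and $D[\Lambda]$ is represented by a vector field $Y$. Equation (\ref{eq:gen}) says that
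$$-\cos x\,\Lambda=c\,\Lambda-X\wedge Y+d_\pi W$$
for some vector field $W$. At the two points where $\sin x=0$ and $y=0$, the field $X$ vanishes. So does $d_\pi W$, because $\pi$ vanishes there to second order. Evaluating at these points gives $c=-1$ and $c=1$. \qed

\section{Discussion}

Two questions are left open by our results.

\medskip

{\bf Question 1}: Is every compact Poisson manifold satisfying Poincar\'e duality unimodular?

By Theorem \ref{thm:conv}, a counterexample would contain a nonempty closed union of leaves supporting no trace. If it were orientable, the pairing (\ref{eq:pair}) would also be degenerate. The construction of Section 4 does not help: for compact $M$ the top class of $H^*_{dR}(M)$ is fixed by $\gamma$, which is incompatible with (A).

\medskip

{\bf Question 2}: Does duality imply unimodularity for orientable Poisson manifolds of rank at most four?

The answer is yes in rank two, by Proposition \ref{pro:rank2}, and no in rank six, by Theorem \ref{thm:eight}. In rank four, Theorem \ref{thm:five} gives a negative answer only when orientability is dropped.

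\end{document}
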